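\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H^{n-1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Serrin's problem on rough domains in space forms]{The sharp threshold for Serrin's problem\\ on rough domains in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Serrin's theorem in space forms to sets of finite perimeter with bounded boundary density and to arbitrary locally bounded nonlinearities, and we show that the density bound cannot be weakened by any unbounded factor. For the equation $\Delta v+nKv=-1$ we also characterize balls by a Smirnov-type condition, in every dimension.
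\end{abstract}

\maketitle

\section{Introduction}

A theorem of Serrin \cite{Se} says that, for $f$ of class $C^1$, balls are the only smooth bounded domains $\Omega\subset\R^n$ on which one can solve
\begin{equation}\label{classical}
\Delta v+f(v)=0,\quad v>0\quad\text{in }\Omega,\qquad v=0,\quad |\nabla v|=c\quad\text{on }\partial\Omega .
\end{equation}
Serrin argued by moving planes. For $f=1$, Weinberger \cite{We} found a second argument, based on a subharmonic P-function. Both have been carried over to the hyperbolic space and to the hemisphere: the first by Molzon \cite{Mo} and Kumaresan and Prajapat \cite{KP}, the second by Ciraolo and Vezzoni \cite{CV} (see also \cite{QX}). The theorem in \cite{CV} concerns bounded $C^1$ domains and the equation
\begin{equation}\label{linear}
\Delta v+nKv=-1,
\end{equation}
where $K$ is the curvature.

How much regularity is needed has been studied in $\R^n$. For $f=1$, Figalli and Zhang \cite{FZ} proved the theorem for bounded indecomposable sets of finite perimeter whose boundary measure has bounded density, the boundary conditions being understood in the sense of distributions. Other approaches for Lipschitz domains are in \cite{DZ,DR}, and an anisotropic version is in \cite{FZ2}. Brock \cite{Br3} and Cao, Wei and Zhan \cite{CWZ} treat general nonlinearities, but they require $|\nabla v|\to c$ uniformly at the boundary, and it is asked in \cite{CWZ} whether the conditions of \cite{FZ} suffice. Zhang \cite{Zh} showed that the density bound cannot simply be dropped. His counterexamples are Jordan domains for $n=2$ and are homeomorphic to $B^2\times\mathbb S^{n-2}$ for $n\ge3$. He also proved rigidity for $f=1$ among planar Smirnov domains.

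Here we prove rigidity under the density bound for every nonlinearity and in all three geometries, and we show that this bound is the exact threshold.

Let $n\ge2$ and let $\widehat M$ be $\R^n$, $\mathbb H^n$ or $\mathbb S^n$, of curvature $K=0,-1,1$. In polar coordinates its metric is $g=dr^2+h(r)^2g_{\mathbb S^{n-1}}$, with $h(r)=r$, $\sinh r$, $\sin r$ respectively. We put $M=\widehat M$ if $K\le0$, and we let $M$ be the open hemisphere $\{r<\pi/2\}$ if $K=1$. Let $f\colon[0,\infty)\to\R$ be a locally bounded Borel function and let $c>0$. Let $\Omega\subset M$ have positive finite volume and finite perimeter in $\widehat M$, and let $\sigma$ be the restriction of $\Hm$ to the reduced boundary $\partial^*\Omega$. We call $(\Omega,v)$ a \emph{weak solution} of \eqref{classical} if $v\in W^{1,2}(\widehat M)\cap L^\infty(\widehat M)$ is positive a.e.\ in $\Omega$, vanishes a.e.\ outside $\Omega$, and
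\begin{equation}\label{weak}
\Delta v=c\,\sigma-f(v)\one_\Omega\qquad\text{in }\mathcal D'(\widehat M).
\end{equation}

\begin{theorem}\label{thm_rigid}
Let $(\Omega,v)$ be a weak solution of \eqref{classical} such that, for some constant $A$,
\begin{equation}\label{density}
\sigma(B_r(x))\le A\,r^{n-1}\qquad\text{for all }x\in\widehat M,\ 0<r\le1 .
\end{equation}
Then, up to a null set, $\Omega$ is a finite union of disjoint open geodesic balls, hence a single ball if it is indecomposable. If $f$ is locally Lipschitz on $(0,\infty)$, then $v$ is radial in each ball.
\end{theorem}

Every bounded Lipschitz domain satisfies \eqref{density}. For equation \eqref{linear} on a bounded set, the positivity and boundedness of $v$ are automatic (Remark \ref{rem_pos}), so Theorem \ref{thm_rigid} contains the theorem of \cite{CV} and the result of \cite{FZ} quoted above. It also answers the question of \cite{CWZ} for the Laplacian. The hemisphere cannot be replaced by the sphere, as bands around the equator show. For $f$ merely continuous, $v$ need not be radial \cite{Br2,CWZ}.

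If \eqref{density} is relaxed, however slightly, then solutions of every shape appear.

\begin{theorem}\label{thm_flex}
Let $\Omega_0\Subset M$ be a smooth domain, let $v_0$ solve \eqref{linear} in $\Omega_0$ with zero boundary values, and let $0<c<\min_{\partial\Omega_0}|\nabla v_0|$. Let $\delta>0$, and let $\phi\colon(0,\infty)\to[1,\infty)$ be nonincreasing and unbounded. Then there are a topological embedding $T\colon\overline\Omega_0\to M$, which moves no point by more than $\delta$, and a continuous function $v$ with $\{v>0\}=\Omega:=T(\Omega_0)$, such that $(\Omega,v)$ is a weak solution of \eqref{classical} with $f(v)=1+nKv$. Moreover $\Hm(\partial\Omega\setminus\partial^*\Omega)=0$ and, for some constant $A$,
\begin{equation}\label{gauge}
\sigma(B_r(x))\le A\,r^{n-1}\phi(r)\qquad\text{for all }x\in\widehat M,\ 0<r\le1 .
\end{equation}
\end{theorem}

By Hopf's lemma every smooth $\Omega_0$ is allowed. In particular there are counterexamples homeomorphic to a ball in every dimension, which the construction in \cite{Zh} does not give for $n\geq 3$. Together, the two theorems yield the following.

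\begin{corollary}
Fix $n\ge2$, $K\in\{0,\pm1\}$ and a nonincreasing function $\phi\ge1$. Condition \eqref{gauge} forces the domain of every weak solution to be a finite union of disjoint balls if and only if $\phi$ is bounded.
\end{corollary}

For equation \eqref{linear} we can also say what distinguishes the ball from the other solutions. Set
$$
\psi(t)=\log^+t\quad\text{if }n=2,\qquad \psi(t)=t^{\frac{n-2}{n-1}}\quad\text{if }n\ge3 .
$$

\begin{theorem}\label{thm_smirnov}
Let $(\Omega,v)$ be a weak solution with $f(v)=1+nKv$, where $v$ is continuous and $\Omega=\{v>0\}$ is bounded and connected. Then $\Omega$ is a geodesic ball if and only if there is a positive harmonic function $u$ on $\Omega$ such that
\begin{equation}\label{smirnov}
\sup_\Omega\big(\psi(|\nabla v|)-\delta u\big)<\infty\qquad\text{for every }\delta>0 .
\end{equation}
\end{theorem}

Condition \eqref{smirnov} holds whenever $|\nabla v|^q$ has a harmonic majorant for some $q>\frac{n-2}{n-1}$. It also holds in planar Smirnov domains (Remark \ref{rem_smirnov}), so Theorem \ref{thm_smirnov} extends the rigidity theorem of \cite{Zh} to all dimensions and curvatures. We do not know whether the exponent $\frac{n-2}{n-1}$ can be lowered when $n\ge3$.

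Theorem \ref{thm_rigid} is proved with Brock's continuous symmetrization and his notion of local symmetry \cite{Br1,Br2}. Lemmas \ref{lem_local} and \ref{lem_ball} are counterparts in space forms of \cite[Theorems 6.2 and 6.1]{Br2}. The main new step is Lemma \ref{lem_critical}, in which the Neumann condition is used only at points of the reduced boundary. In Theorem \ref{thm_flex}, the idea of increasing the area while keeping $|\nabla v|\ge c$ comes from the pseudospheres of Keldysh and Lavrentiev \cite{KL} and of Lewis and Vogel \cite{LV}. We implement it by corrugations in the manner of Nash \cite{Na}, with a planar profile modelled on the curves of Duren, Shapiro and Shields \cite{DSS}. Theorem \ref{thm_smirnov} uses the P-function of \cite{CV} with the exponent of Stein and Weiss \cite{SW}.

\medskip
Below, $\nu$ is the inner unit normal on $\partial^*\Omega$, $|E|$ and $\Per(E)$ are the volume and the perimeter of $E$, and $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$. For sets of finite perimeter we refer to \cite{AFP}.

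\section{Proof of the results}

\subsection{Rigidity}

When a weak solution $v$ is continuous, we always take $\Omega=\{v>0\}$. Then $v=0$ on $\supp\sigma$, we have $v\in C^1(\Omega)\cap W^{2,2}_{\rm loc}(\Omega)$, and \eqref{weak} can be tested with any continuous $W^{1,2}$ function of compact support. The first two lemmas adapt \cite[Lemma 2.1]{FZ}.

\begin{lemma}\label{lem_lip}
A weak solution satisfies \eqref{density} if and only if $v$ is Lipschitz. In that case $\Omega$ is bounded.
\end{lemma}

\begin{proof}
If $v$ is Lipschitz, we get \eqref{density} by testing \eqref{weak} with a cutoff function on $B_{2r}(x)$. For the converse, let $\bar v(x,r)$ be the mean of $v$ on $\partial B_r(x)$. By Green's formula,
\begin{equation}\label{means}
\bar v(x,r)-\bar v(x,r')=\int_{r'}^r\frac{\Delta v\,(B_\rho(x))}{\Hm(\partial B_\rho)}\,d\rho .
\end{equation}
Under \eqref{density} the integrand is bounded for $\rho\le1$, uniformly in $x$. Hence the means of $v$ on $B_r(x)$ converge uniformly as $r\to0$, so $v$ is continuous, and $\bar v(x,r)\le v(x)+Cr$. Let $x\in\Omega$ have distance $d\le1/2$ from $\partial\Omega$, attained at $x'$. Since $B_d(x)\subset B_{2d}(x')$ and $v(x')=0$, the mean of $v$ on $B_d(x)$ is at most $Cd$. The interior gradient estimate gives $|\nabla v(x)|\le C$. For $d>1/2$ it gives the same bound because $v$ is bounded. Thus $v$ is Lipschitz.

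Now let $x\in\Omega$ and $V(r)=|\Omega\cap B_r(x)|$. Integrating \eqref{weak} over $B_r(x)$ we find $\sigma(B_r(x))\le C(V'+V)$ for a.e.\ $r$. By the isoperimetric inequality,
$$
V^{\frac{n-1}n}\le C\big(\sigma(B_r(x))+V'\big)\le C(V'+V).
$$
For $r\le r_0$, with $r_0$ independent of $x$, the last term can be absorbed on the left. So $V(r_0)$ has a positive lower bound independent of $x$. As $|\Omega|<\infty$, the set $\Omega$ is bounded.
\end{proof}

\begin{remark}\label{rem_pos}
Let $\Omega$ be bounded and satisfy \eqref{density}, and let $v\in W^{1,2}(\widehat M)$ vanish a.e.\ outside $\Omega$ and solve \eqref{weak} with $f(v)=1+nKv$. The potential of $\sigma$ is continuous, hence so is $v$, and $v=0$ on $\supp\sigma$. Testing with $v^-$ gives $\int\big(|\nabla v^-|^2-nK(v^-)^2+v^-\big)=0$. The first Dirichlet eigenvalue of the hemisphere is $n$, so $v\ge0$. Testing with $\varphi\,(1-v/\ep)^+$, where $\varphi\ge0$, and letting $\ep\to0$ shows that the measure $\Delta v$ is nonnegative on $\{v=0\}$. Hence $v>0$ a.e.\ in $\Omega$.
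\end{remark}

The next lemma does not require \eqref{density}.

\begin{lemma}\label{lem_blow}
Let $v$ be a continuous weak solution and let $x\in\partial^*\Omega$. As $r\to0$, the functions $v_r(z)=r^{-1}v(\exp_x rz)$ converge to $c\,(z\cdot\nu(x))^+$ strongly in $W^{1,2}_{\rm loc}$.
\end{lemma}

\begin{proof}
By De Giorgi's theorem, the rescalings of $\Omega$ converge to $\{z\cdot\nu>0\}$, and those of $\sigma$ converge to the area measure of $\nu^\perp$. In particular $\sigma(B_r(x))=O(r^{n-1})$, and \eqref{means} gives $\bar v(x,r)=O(r)$. Since $v\ge 0$ and $\Delta v\ge-C$, the functions $v_r$ are locally uniformly bounded. As $v=0$ on $\supp\sigma$, we have
\begin{equation}\label{square}
\tfrac12\Delta(v^2)=|\nabla v|^2-vf(v)\qquad\text{in }\mathcal D'(\widehat M),
\end{equation}
so they are also bounded in $W^{1,2}_{\rm loc}$. If $w$ is a weak limit, then $w-c(z\cdot\nu)^+$ is harmonic in $\R^n$ and vanishes on a half-space, hence everywhere. Passing to the limit in \eqref{square}, we get $|\nabla v_r|^2\to\frac12\Delta(w^2)=|\nabla w|^2$ as distributions. Therefore the convergence is strong.
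\end{proof}

From now until the proof of Theorem \ref{thm_rigid}, $v$ is a Lipschitz weak solution. We need suitable coordinates. The map $(r,\theta)\mapsto x=h(r)\theta$ identifies $M$ with $\R^n$ if $K\le0$, and with the open unit ball if $K=1$. Put $x_0=\dot h(r)=\sqrt{1-K|x|^2}$. Then $g=|dx|^2+K\,dx_0^2$, and for $K\ne0$ the point $(x_0,x)$ lies on the usual quadric model of $M$.

Fix a unit vector $\xi\in\R^n$ and let $\Pi=M\cap\xi^\perp$. Write $x=y+y_0h(\tau)\xi$, where $y\in\Pi$ and $\tau\in\R$ (with $|\tau|<\pi/2$ if $K=1$). Then $x_0=y_0\dot h(\tau)$ and
$$
g=y_0^2\,d\tau^2+g_\Pi .
$$
Thus the volume element is $y_0\,d\tau\,dy$, where $dy$ is that of $\Pi$. Translations in $\tau$ extend to isometries of $\widehat M$, the maps $\tau\mapsto2m-\tau$ extend to reflections, and the $\tau$-lines are the straight lines parallel to $\xi$. We fix $R$ such that $|\tau|\le R$ on $\Omega$, with $R=\pi/2$ if $K=1$.

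We use Brock's symmetrization only in one variable. The following facts are proved in \cite{Br1,Br2} and collected in \cite[Section 2]{Br3}. There are maps $E\mapsto E^s$, $s\ge0$, acting on subsets of $\R$ of finite measure modulo null sets, which preserve measure and inclusion and satisfy
$$
(m-l,m+l)^s=(e^{-s}m-l,\,e^{-s}m+l).
$$
For a Lipschitz function $w\ge0$ of compact support, let $w^s$ be defined by $\{w^s>t\}=\{w>t\}^s$ for $t>0$. Then $w^s$ is Lipschitz with the same constant, and
\begin{equation}\label{brock}
\|(w^s)'\|_2\le\|w'\|_2,\qquad \|w_1^s-w_2^s\|_p\le\|w_1-w_2\|_p\quad(1\le p\le\infty).
\end{equation}

Since measure and inclusion are preserved, finitely many intervals move independently as long as they remain disjoint. Subintervals of $[-R,R]$ move by less than $Rs$. Hence, if $E\subset[-R,R]$ contains (respectively, misses) $[\tau-Rs,\tau+Rs]$, then $E^s$ contains (respectively, misses) a neighborhood of $\tau$. For $w$ supported in $[-R,R]$ this gives
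\begin{equation}\label{pointwise}
|w^s(\tau)-w(\tau)|\le\max_{|\tau'-\tau|\le Rs}|w(\tau')-w(\tau)| .
\end{equation}

Define $v^s(\cdot,y)=v(\cdot,y)^s$, extended by zero to $\widehat M$. By the facts above, $v^s$ is Lipschitz, is equimeasurable with $v$, has support in a fixed compact set, and satisfies $|v^s-v|\le Cs$. For a Borel set $V\subset\Pi$ and an interval $J\subset(0,\infty)$ we set
$$
\mathcal E(w;V,J)=\int_{\{y\in V,\ w\in J\}}|\nabla w|^2 .
$$

\begin{lemma}\label{lem_energy}
We have $0\le\mathcal E(v;V,J)-\mathcal E(v^s;V,J)\le\int|\nabla v|^2-\int|\nabla v^s|^2$.
\end{lemma}

\begin{proof}
Let $t_1<t_2$ be the endpoints of $J$ and let $w=\min\{(v-t_1)^+,t_2-t_1\}$. Then $w^s$ is the same truncation of $v^s$. We have $|\nabla w|^2=y_0^{-2}w_\tau^2+|\nabla_yw|^2$. By \eqref{brock}, the integral of $w_\tau^2$ on each line does not increase. Applying the $L^2$ contraction in \eqref{brock} to difference quotients in $y$, we see that the same holds for $|\nabla_yw|^2$ on a.e.\ line. This proves the first inequality. The second follows by applying the first to the pieces of the complement of $V\times J$.
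\end{proof}

The overdetermined condition enters in the following lemma.

\begin{lemma}\label{lem_critical}
We have $\int|\nabla v|^2-\int|\nabla v^s|^2=o(s)$ as $s\to0$.
\end{lemma}

\begin{proof}
Testing \eqref{weak} with $v^s-v$ gives
\begin{multline}\label{identity}
\int|\nabla v|^2-\int|\nabla v^s|^2\\
=2c\int v^s\,d\sigma-\int|\nabla(v^s-v)|^2-2\int_\Omega f(v)(v^s-v).
\end{multline}
The left side is nonnegative, so we only need an upper bound.

\emph{Step 1: the last term is $o(s)$.} Let $\Phi(t)=\int_0^tf$. The functions
$$
s^{-1}\big[\Phi(v^s)-\Phi(v)-\one_\Omega f(v)(v^s-v)\big]
$$
are uniformly bounded. They tend to zero where $\nabla v=0$, because there $v^s-v=o(s)$ by \eqref{pointwise}. They also tend to zero where $v>0$ and $\Phi'(v)$ exists and equals $f(v)$. This covers almost every point, since $\nabla v=0$ a.e.\ on the preimage of a null set. As $\int\Phi(v^s)=\int\Phi(v)$, the claim follows by dominated convergence.

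\emph{Step 2.} Let $A_s=\{v>0=v^s\}$ and $A_s'=\{v^s>0=v\}$, so that $|A_s|=|A_s'|$. We claim that
\begin{equation}\label{layer}
|A_s|\le Cs,\qquad\int_{A_s}|\nabla v|^2=c^2|A_s|+o(s).
\end{equation}
For a Borel set $\Gamma\subset\partial^*\Omega$, let $N_s(\Gamma)$ be the union of its translates in $\tau$ by at most $Rs$. The area formula gives $|N_s(\Gamma)|\le Cs\,\sigma(\Gamma)$. On a.e.\ $\tau$-line, $\Omega$ agrees a.e.\ with a finite union of intervals whose endpoints lie in $\partial^*\Omega$ \cite[Section 3.11]{AFP}. The symmetrization of this slice is the slice of $\{v^s>0\}$. Hence $A_s\subset N_s(\partial^*\Omega)$ up to a null set, and $|A_s|\le Cs$.

Given $\eta>0$, Lemma \ref{lem_blow} and Egorov's theorem provide $\Gamma\subset\partial^*\Omega$ with $\sigma(\partial^*\Omega\setminus\Gamma)<\eta$ such that, as $r\to0$,
$$
\frac{\sigma(B_r(x))}{r^{n-1}}\to\omega_{n-1},\qquad \frac1{r^n}\int_{\Omega\cap B_r(x)}\big||\nabla v|^2-c^2\big|\to0
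$$
uniformly for $x\in\Gamma$. By the first limit, a maximal $s$-separated subset of $\Gamma$ has $O(s^{1-n})$ points. The balls of radius $Cs$ about these points cover $N_s(\Gamma)$. By the second limit, the integral of $\big||\nabla v|^2-c^2\big|$ over $\Omega\cap N_s(\Gamma)$ is $o(s)$. Its integral over $N_s(\partial^*\Omega\setminus\Gamma)$ is at most $C\eta s$, since $v$ is Lipschitz. As $\eta$ is arbitrary, \eqref{layer} follows.

\emph{Step 3.} Choose a smooth vector field $X$ with $|X|\le1$ and $\int(1-X\cdot\nu)\,d\sigma<\eta$. Outside $\Omega$ we have $0\le v^s\le Cs$, so the divergence theorem gives
$$
\int v^s\,d\sigma\le C\eta s+\int_{\widehat M\setminus\Omega}\operatorname{div}(v^sX)\le C\eta s+\int_{A_s'}|\nabla v^s|+C_X\,s\,|A_s'| .
$$
Hence $\int v^s\,d\sigma\le\int_{A'_s}|\nabla v^s|+o(s)$. Using \eqref{layer} and $|A_s|=|A_s'|$, we obtain
\begin{align*}
\int|\nabla(v^s-v)|^2&\ge\int_{A_s}|\nabla v|^2+\int_{A_s'}|\nabla v^s|^2=\int_{A_s'}\big(c^2+|\nabla v^s|^2\big)+o(s)\\
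&\ge2c\int_{A_s'}|\nabla v^s|+o(s)\ge2c\int v^s\,d\sigma+o(s).
\end{align*}
Together with \eqref{identity} and Step 1, this proves the lemma.
\end{proof}

If $p\in\Omega$ and $\partial_\xi v(p)>0$, we denote by $p^*=p^*(\xi)$ the first point of the ray $\{p+\rho\xi:\rho>0\}$ at which $v$ returns to the value $v(p)$.

\begin{lemma}\label{lem_local}
The reflection of $\widehat M$ that exchanges $p$ and $p^*$ maps $\nabla v(p)$ to $\nabla v(p^*)$.
\end{lemma}

\begin{proof}
Suppose first that $v(p)$ is a regular value of the restriction of $v$ to the $\tau$-line through $p$. By the implicit function theorem, for $(y,t)$ in a neighborhood $V\times J$ of $(y(p),v(p))$, the set $\{v(\cdot,y)>t\}$ is a finite union of uniformly separated intervals $(m_i-l_i,m_i+l_i)$. Here $m_i,l_i$ are $C^1$ functions of $(y,t)$, and $\partial_t(l_i\pm m_i)<0$. For small $s$, the set $\{v^s(\cdot,y)>t\}$ is obtained by replacing $m_i$ with $e^{-s}m_i$. Changing variables from $\tau$ to $t$, we find $\mathcal E(v^s;V,J)=I(e^{-s})$, where
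$$
I(\lambda)=\sum_{i,\pm}\int_{V\times J}\frac{y_0^{-2}+|\nabla_y(l_i\pm\lambda m_i)|^2}{-\partial_t(l_i\pm\lambda m_i)}\;y_0\,dy\,dt,\qquad|\lambda|\le1 .
$$
The function $(a,b)\mapsto(y_0^{-2}+|a|^2)/b$ is strictly convex for $b>0$. So $I$ is even and convex, and $I(1)>I(0)$ unless all the $m_i$ are locally constant. By convexity and Lemmas \ref{lem_energy} and \ref{lem_critical},
$$
(1-e^{-s})\big(I(1)-I(0)\big)\le I(1)-I(e^{-s})=o(s).
$$
Thus the $m_i$ are locally constant. Hence $v(2m_i-\tau,y)=v(\tau,y)$ near $p$ for the appropriate $i$, which gives
$$
v_\tau(p^*)=-v_\tau(p),\qquad\nabla_yv(p^*)=\nabla_yv(p).
$$

In general, Sard's theorem for $C^1$ functions of one variable gives regular values $t_k\downarrow v(p)$. Suitable components of $\{v>t_k\}$ on the line increase to the segment $(p,p^*)$. The relations above hold at their endpoints, and they pass to the limit because $v\in C^1(\Omega)$.
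\end{proof}

We now let the direction $\xi$ vary.

\begin{lemma}\label{lem_ball}
Let $p\in\Omega$, $\nabla v(p)\ne0$ and $t=v(p)$. The union $B$ of the open segments $(p,p^*(\xi))$ is a geodesic ball and a component of $\{v>t\}$. Moreover $|\nabla v|$ is constant on $\partial B$.
\end{lemma}

\begin{proof}
Let $H=\int_0^rh$. This equals $|x|^2/2$ if $K=0$ and $K(1-x_0)$ otherwise, so it is a strictly convex function of $x$. Let $\mathcal F$ be the span of $1,x_1,\dots,x_n,H$. For $K\ne0$ it consists of the affine functions of $(x_0,x)$, restricted to the quadric. Two properties follow at once in each of the three cases:
\begin{itemize}
\item[(i)] if $u\in\mathcal F$ has the same value at two points, then it is invariant under the reflection that exchanges them;
\item[(ii)] if $u\in\mathcal F$ has a critical point $z$, then it is a monotone function of the distance from $z$.
\end{itemize}
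For $\kappa\in\R$ define $u_\kappa\in\mathcal F$ by
$$
u_\kappa(x)=dv_p(x-p)-\kappa\,Q(x),\qquad Q(x)=H(x)-H(p)-dH_p(x-p).
$$
The unit vectors $\xi$ with $\partial_\xi v(p)>0$ form a connected set. For each of them there is a unique $\kappa(\xi)>0$ such that $u_{\kappa(\xi)}(p^*(\xi))=0$. Lemma \ref{lem_local} gives $\partial_\xi v(p^*)<0$, so $p^*$ and $\kappa$ are $C^1$ functions of $\xi$.

The function $u_{\kappa(\xi)}$ vanishes at $p$ and $p^*$, and it has the same gradient as $v$ at $p$. By (i) and Lemma \ref{lem_local}, it has the same gradient as $v$ at $p^*$ too. Differentiating the identities $u_{\kappa(\xi)}(p^*(\xi))=0$ and $v(p^*(\xi))=t$ and subtracting, we get $Q(p^*)\,d\kappa=0$. So $\kappa$ is constant.

Since $u=u_\kappa$ is strictly concave in $x$, the set $\{u>0\}$ is exactly $B$, and the zeros of $u$ are $p$ and the points $p^*(\xi)$. Thus $v>t$ in $B$, the set $B$ is open and relatively compact in $M$, and on $\partial B$ we have $v=t$ and $|\nabla v|=|\nabla v(p)|$. Finally, $u$ attains its maximum in $B$, so $B$ is a geodesic ball by (ii).
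\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rigid}]
By Lemma \ref{lem_lip}, $v$ is Lipschitz and $\Omega$ is bounded. Let $U$ be a component of $\Omega$ and fix $x\in U$. For $0<t<v(x)$, let $U_t$ be the component of $\{v>t\}$ that contains $x$. Almost every $t$ is a regular value of the restriction of $v$ to a fixed line through $x$. For such $t$, apply Lemma \ref{lem_ball} at the first point of this line after $x$ where $v=t$. It shows that $U_t$ is a ball and that $|\nabla v|$ is constant on $\partial U_t$. So $U$, being a bounded increasing union of balls, is a ball. Computing $\Delta((v-t)\one_{U_t})$ and letting $t\to0$, we obtain
\begin{equation}\label{component}
\Delta(v\one_U)=c_U\,\Hm|_{\partial U}-f(v)\one_U,\qquad c_U=\frac1{\Per(U)}\int_Uf(v)\ge0 .
\end{equation}
Summing over the components gives $c\,\sigma=\sum_Uc_U\Hm|_{\partial U}$. Two of these spheres meet in at most one point. Hence each $c_U$ is $0$ or $c$, and up to an $\Hm$-null set $\partial^*\Omega$ is the union of the spheres with $c_U=c$.

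By \eqref{component}, the balls with $c_U=c$ satisfy $\Per(U)\le C|U|$. Their radii are therefore bounded below, and they are finite in number. Their union $\Omega'\subset\Omega$ has, $\Hm$-a.e., the same reduced boundary and the same normal as $\Omega$. So $\one_\Omega-\one_{\Omega'}$ has zero distributional gradient, and $\Omega=\Omega'$.

Now let $f$ be locally Lipschitz on $(0,\infty)$. Take $t$ as above and a rotation $O$ about the center of $U_t$. The function $w=v-v\circ O$ vanishes on $\partial U_t$ together with its gradient, and $|\Delta w|\le C|w|$ in $U_t$. Extending $w$ by zero and using unique continuation, we get $w=0$ in $U_t$. So $v$ is radial in each of these balls $U_t$, which are therefore concentric, and $v$ is radial in $U$.
\end{proof}

\subsection{Flexibility}

We begin with the planar profile. The use of a covering map to obtain a small Bloch norm is a known device, see \cite{AAN}.

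\begin{lemma}\label{lem_profile}
Let $m>1$ and $\eta>0$. There is a function $\Theta$, holomorphic near the closed unit disc and with $\Theta(0)=0$, such that the maps
$$
F_b(z)=z+\Theta(be^{iz}),\qquad b\in\mathbb C,\ |b|\le1,
$$
are bi-Lipschitz on $\{\im z\ge0\}$ uniformly in $b$, satisfy $|F_b'|<m$ there, and
$$
\frac1{2\pi}\int_0^{2\pi}|F_1'(t)|\,dt>m-\eta .
$$
\end{lemma}

\begin{proof}
Let $\Lambda$ be a translate of a fine square lattice that avoids $\log m$. Let $G$ be a universal covering map from the unit disc onto $\{\re z>0\}\setminus\Lambda$ with $G(0)=\log m$. The image of $G$ contains only small discs. So Bloch's theorem gives $(1-|w|^2)|G'(w)|\le\frac1{10}$ if $\Lambda$ is fine enough.

By the theorems of Fatou and Riesz, applied to $1/(1+G)$, the function $G$ has at a.e.\ boundary point a finite radial limit outside $\Lambda$. By path lifting, a radial limit cannot belong to the image of $G$. Hence $\re G$ has radial limit $0$ almost everywhere.

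For $\rho<1$, define $\Theta$ by $\Theta(0)=0$ and $1+iw\Theta'(w)=m\exp(-G(\rho w))$. Then
$$
F_b'(z)=m\exp\big(-G(\rho be^{iz})\big).
$$
Thus $|F_b'|$ is less than $m$ and is bounded away from zero. By dominated convergence, the mean of $|F_1'|$ exceeds $m-\eta$ when $\rho$ is close to $1$.

It remains to bound $|F_b(z_2)-F_b(z_1)|$ from below. The estimate on $G'$ gives $|(\log F_b')'(z)|\le1/(10\im z)$. Let $d=|z_2-z_1|$ and $z_0=z_1+id$, and consider the polygonal path with vertices $z_1$, $z_0$, $z_2+id$, $z_2$. The quantity $|\log F_b'-\log F_b'(z_0)|$ is at most $\frac1{10}$ on the middle side, and at most $\frac1{10}(1+\log(d/t))$ at $z_j+it$. Integrating $F_b'/F_b'(z_0)-1$ along the path, we get
$$
\left|\frac{F_b(z_2)-F_b(z_1)}{F_b'(z_0)}-(z_2-z_1)\right|\le\Big(e^{1/10}-1+2\big(\tfrac{10}9e^{1/10}-1\big)\Big)d\le\tfrac23\,d .
$$
Hence $|F_b(z_2)-F_b(z_1)|\ge\frac13|F_b'(z_0)|\,d$.
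\end{proof}

The function $\dot h(r)$ is a positive solution of $\Delta w+nKw=0$ on $M$. So the maximum principle holds for $\Delta+nK$ on every smooth domain $\Omega\Subset M$, and \eqref{linear} has a unique solution $v_\Omega$ with zero boundary values. It is positive in $\Omega$, and we extend it by zero. When $K=-1$ we have $v_\Omega\le1/n$. Therefore, for $v=v_\Omega$ and every $K$,
\begin{equation}\label{P}
P:=|\nabla v|^2+\frac2nv+Kv^2>|\nabla v|^2\qquad\text{in }\Omega .
\end{equation}
The function $P$ is subharmonic by \cite[Lemma 2.1]{CV}. We call $\Omega$ \emph{admissible} if $|\nabla v_\Omega|>c$ on $\partial\Omega$, and we set
$$
\mathcal D(\Omega)=\int_{\partial\Omega}\big(|\nabla v_\Omega|-c\big)\,d\Hm .
$$

We will twice use the following consequence of invariance of domain and degree theory. If an embedding $\Psi$ of $\overline\Omega$ moves points by at most a small number $\delta$, then $\Psi(\Omega)$ is open, its boundary is $\Psi(\partial\Omega)$, and it differs from $\Omega$ only within distance $\delta$ of $\partial\Omega$.

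A single corrugation removes almost all of $\mathcal D(\Omega)$.

\begin{lemma}\label{lem_corr}
Let $\Omega$ be admissible and let $\eta_0>0$. There is a constant $C$ such that, for all small $\ep>0$, there is a smooth embedding $\Psi_\ep\colon\overline\Omega\to M$ with the following properties. The domain $\Omega_\ep=\Psi_\ep(\Omega)$ is admissible, $\mathcal D(\Omega_\ep)<\eta_0$, and
$$
d(\Psi_\ep(x),x)\le C\ep,\qquad|v_{\Omega_\ep}-v_\Omega|\le C\ep,\qquad|\nabla v_{\Omega_\ep}|\le C .
$$
\end{lemma}

\begin{proof}
Write $\Sigma=\partial\Omega$, $v=v_\Omega$, $v_\ep=v_{\Omega_\ep}$, and $a=|\nabla v|$ on $\Sigma$.

\emph{Step 1: the embedding.} Near each point of $\Sigma$ there are coordinates $(\zeta,y)\in\mathbb C\times\R^{n-2}$ such that $\im\zeta$ is the signed distance from $\Sigma$, positive in $\Omega$, and
\begin{equation}\label{fermi}
g=|d\zeta|^2+g_{\alpha\beta}\,dy^\alpha dy^\beta\qquad\text{at the points of }\Sigma .
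\end{equation}
It suffices to take for $(\re\zeta,y)$ Gaussian coordinates on $\Sigma$ based on a hypersurface of $\Sigma$.

Let $\eta>0$. Cutting $\Sigma$ into small pieces, we find finitely many smooth functions $0\le\chi_j\le1$, with disjoint compact supports contained in such charts, and numbers $m_j>1$, such that
$$
cm_j<a<cm_j+\eta\ \text{ on }\Sigma\cap\supp\chi_j,\qquad\Hm\Big(\Sigma\setminus\bigcup_j\{\chi_j=1\}\Big)<\eta .
$$
Let $\Theta_j$ be given by Lemma \ref{lem_profile} for $m_j$ and $\eta$. On $\overline\Omega\cap\supp\chi_j$ put
$$
\Psi_\ep(\zeta,y)=\big(\zeta+\ep\,\Theta_j(b_\ep(\zeta,y)),\,y\big),\qquad b_\ep=\chi_j\,e^{i\zeta/\ep},
$$
and elsewhere put $\Psi_\ep={\rm id}$ and $b_\ep=0$. We drop the index $j$ from $F_b$. Note that $F_0$ is the identity.

The map $\Psi_\ep$ is smooth and moves points by $O(\ep)$. On a ball of radius $O(\ep)$ about a point $p$, it differs by $O(\ep)$ in the $C^1$ norm from the map $(\ep F_{\chi_j(p)}(\zeta/\ep),y)$, which is uniformly bi-Lipschitz. So $\Psi_\ep$ is an embedding for small $\ep$. By \eqref{fermi}, the Jacobian of $\Psi_\ep|_\Sigma$ is $J_\ep+O(\ep)$, where $J_\ep=|F_{b_\ep}'(0)|$.

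\emph{Step 2: the uniform estimate.} Both $\Omega$ and $\Omega_\ep$ lie between two domains $\Omega^-\subset\Omega^+$ whose boundaries are parallel to $\Sigma$ at distance $O(\ep)$. Hence $v$ and $v_\ep$ lie between $v_{\Omega^-}$ and $v_{\Omega^+}$. The domains $\Omega^+$ are uniformly smooth, so $v_{\Omega^+}\le C\ep$ outside $\Omega^-$. Comparing $v_{\Omega^+}-v_{\Omega^-}$ with $C\ep\,\dot h(r)$ in $\Omega^-$, we conclude that $|v_\ep-v|\le C\ep$.

\emph{Step 3: the gradient on the boundary.} We claim that
\begin{equation}\label{cell}
|\nabla v_\ep|\circ\Psi_\ep=\frac a{J_\ep}+o(1)\qquad\text{uniformly on }\Sigma .
\end{equation}
It suffices to check this along sequences $\ep\to0$ and $p_\ep\to p$ in $\Sigma$ for which $b_\ep(p_\ep)$ converges to some $b$. We work in coordinates near $p$ and write $Z=(z,Y)$. The maps $\ep^{-1}(\Psi_\ep(p_\ep+\ep Z)-p_\ep)$ converge to $(F_b(z),Y)$, smoothly on compact subsets of $\{\im z\ge0\}$. By Step 2, the functions $w_\ep(Z)=\ep^{-1}v_\ep(p_\ep+\ep Z)$ satisfy
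$$
|w_\ep-a(p)(\im z)^+|\le C+o(1)
$$
locally uniformly. By Schauder estimates, a subsequence of $w_\ep$ converges locally in $C^1$, up to the boundary, to a function $w$ on $F_b(\{\im z>0\})\times\R^{n-2}$. This function is harmonic for the constant metric $g(p)$, vanishes on the boundary, and differs from $a(p)\im z$ by a bounded function.

By \eqref{fermi}, $a(p)\im F_b^{-1}(z)$ has the same three properties. The absolute value of the difference, extended by zero, is a bounded subharmonic function on $\R^n$ that vanishes on a half-space, so it is zero. Thus the gradient of $w$ at $(F_b(0),0)$ has length $a(p)/|F_b'(0)|$. This proves \eqref{cell}.

\emph{Step 4.} On $\Sigma\cap\supp\chi_j$ we have $a/J_\ep\ge a/m_j>c$, and elsewhere $a/J_\ep=a>c$. By compactness and \eqref{cell}, $\Omega_\ep$ is admissible for small $\ep$. Since $J_\ep$ is bounded away from zero, $|\nabla v_\ep|\le C$ on $\partial\Omega_\ep$. The maximum principle for the function \eqref{P} extends this bound to $\Omega_\ep$. Finally,
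$$
\mathcal D(\Omega_\ep)=\int_\Sigma(a-cJ_\ep)\,d\Hm+o(1).
$$
On $\Sigma\cap\{\chi_j=1\}$ the function $J_\ep=|F_1'(\zeta/\ep)|$ converges weakly to its mean, which exceeds $m_j-\eta$. Hence
$$
\limsup_{\ep\to0}\mathcal D(\Omega_\ep)\le(1+c)\,\eta\,\Hm(\Sigma)+\eta\max_\Sigma a .
$$
This is less than $\eta_0$ if $\eta$ was chosen small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_flex}]
We may assume that the closed $\delta$-neighborhood of $\Omega_0$ lies in $M$. Starting from $T_0={\rm id}$, we construct smooth embeddings $T_k$ of $\overline\Omega_0$ such that $\Omega_k=T_k(\Omega_0)$ is admissible. Write $v_k=v_{\Omega_k}$ and $\delta_{-1}=\delta$.

Given $T_k$, choose $0<\delta_k\le\delta_{k-1}/2$ so small that the following hold, where $N_k$ is the closed $\delta_k$-neighborhood of $\partial\Omega_k$:
\begin{itemize}
\item[(a)] $d(T_kx,T_kx')>2\delta_k$ whenever $d(x,x')\ge2^{-k}$;
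\item[(b)] $|N_k|<2^{-k}$, and every set that agrees with $\Omega_k$ outside $N_k$ has perimeter at least $\Per(\Omega_k)-2^{-k}$;
\item[(c)] the Hausdorff premeasure $\Hm_{2^{-k}}(N_k)$ is at most $\Per(\Omega_k)+2^{-k}$.
\end{itemize}
Condition (b) can be met by the lower semicontinuity of the perimeter. Condition (c) can be met because an open cover of $\partial\Omega_k$ also covers a neighborhood of it.

Now apply Lemma \ref{lem_corr} to $\Omega_k$ with $\eta_0=2^{-k}$, and put $T_{k+1}=\Psi_\ep\circ T_k$. On a ball of radius $r$, the oscillation of $v_{k+1}-v_k$ is at most $C_k\min\{r,\ep\}$, where $C_k$ does not depend on $\ep$. Since $\phi(r)\to\infty$ as $r\to0$, we can take $\ep$ so small that $d(T_{k+1},T_k)\le\delta_k/2$, $|v_{k+1}-v_k|\le2^{-k}$, and
\begin{equation}\label{osc}
\operatorname*{osc}_{B_r(x)}(v_{k+1}-v_k)\le2^{-k}\,r\,\phi(r)\qquad\text{for all }x\text{ and }r .
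\end{equation}

The maps $T_k$ converge uniformly to a map $T$ with $d(T,T_k)\le\delta_k$, and $T$ is injective by (a). The domain $\Omega=T(\Omega_0)$ agrees with $\Omega_k$ outside $N_k$, and $\partial\Omega\subset N_k$. The functions $v_k$ converge uniformly to a continuous function $v\ge0$, which vanishes outside $\Omega$. The quantities
$$
\int|\nabla v_k|^2=\int_{\Omega_k}(1+nKv_k)v_k,\qquad c\Per(\Omega_k)+\mathcal D(\Omega_k)=\int_{\Omega_k}(1+nKv_k)
$$
are bounded. So $v\in W^{1,2}$ and $\Omega$ has finite perimeter. By (b) and (c),
$$
\Hm(\partial\Omega)\le\liminf\Per(\Omega_k)\le\limsup\Per(\Omega_k)\le\Per(\Omega)\le\Hm(\partial\Omega).
$$
Thus $\Per(\Omega_k)\to\Per(\Omega)$ and $\Hm(\partial\Omega\setminus\partial^*\Omega)=0$.

The measures
$$
\mu_k=|\nabla v_k|\,\Hm|_{\partial\Omega_k}=\Delta v_k+(1+nKv_k)\one_{\Omega_k}
$$
converge weakly to $\mu=\Delta v+(1+nKv)\one_\Omega$. Admissibility and lower semicontinuity give $\mu\ge c\,\sigma$. On the other hand,
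$$
\mu(\widehat M)=\lim\big(c\Per(\Omega_k)+\mathcal D(\Omega_k)\big)=c\Per(\Omega).
$$
Hence $\mu=c\,\sigma$, which is \eqref{weak}. In particular $v$ solves \eqref{linear} in $\Omega$, so it cannot attain the minimum value $0$ there.

Finally, by \eqref{osc} the oscillation of $v$ on $B_r(x)$ is at most $Cr\phi(r)$. Let $\varphi\geq 0$ be a standard cutoff function on $B_{2r}(x)$, equal to $1$ on $B_r(x)$. Then
$$
c\,\sigma(B_r(x))\le\int(v-v(x))\,\Delta\varphi+Cr^n\le Cr^{n-1}\phi(r),
$$
which is \eqref{gauge}.
\end{proof}

\subsection{The Smirnov condition}

From now on $(\Omega,v)$ is as in Theorem \ref{thm_smirnov}. Then $v$ is smooth in $\Omega$. Again $v\le1/n$ if $K=-1$, so $v$ is superharmonic in $\Omega$ and \eqref{P} holds. We first sharpen the subharmonicity of $P$.

\begin{lemma}\label{lem_P}
The function $\psi(\sqrt P)$ is subharmonic in $\Omega$.
\end{lemma}

\begin{proof}
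The tensor $S=\nabla^2v+(\frac1n+Kv)g$ is trace-free. We have $\nabla P=2S\nabla v$, and Bochner's formula gives $\Delta P=2|S|^2$. The square of any eigenvalue of $S$ is at most $\frac{n-1}n|S|^2$. Hence, by \eqref{P},
$$
|\nabla P|^2\le\frac{2(n-1)}n\,P\,\Delta P .
$$
This says that $\Delta\log P\ge0$ if $n=2$, and that $\Delta P^{\frac{n-2}{2(n-1)}}\ge0$ if $n\ge3$.
\end{proof}

Next we show that little flux passes through the points where the gradient is large.

\begin{lemma}\label{lem_flux}
There are regular values $t_k\downarrow0$ of $v$ such that the sets $Z_k=\{v=t_k,\ |\nabla v|>2c\}$ satisfy $\int_{Z_k}|\nabla v|\,d\Hm\to0$.
\end{lemma}

\begin{proof}
Testing \eqref{weak} with $\min\{v/\ep,1\}$, and with a function equal to $1$ near $\overline\Omega$, gives
\begin{equation}\label{total}
\lim_{\ep\to0}\frac1\ep\int_{\{0<v<\ep\}}|\nabla v|^2=\int_\Omega f(v)=c\Per(\Omega).
\end{equation}
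Let $\lambda_\ep$ be the measure with density $\ep^{-1}|\nabla v|^2$ on $\{0<v<\ep,\ |\nabla v|\le2c\}$. By Lemma \ref{lem_blow}, for $x\in\partial^*\Omega$ and $L>0$,
$$
\ep^{1-n}\lambda_\ep(B_{L\ep}(x))\to\gamma_L:=c^2\,\big|\{z\in\R^n:|z|<L,\ 0<z_n<1/c\}\big| .
$$
Let $\Gamma\subset\partial^*\Omega$ be a finite disjoint union of compact subsets of $C^1$ hypersurfaces. Then $\sigma(\Gamma\cap B_r(z))\le(1+o(1))\,\omega_{n-1}r^{n-1}$ as $r\to0$, uniformly in $z$. By Fatou's lemma and Fubini's theorem,
$$
\gamma_L\,\sigma(\Gamma)\le\liminf_{\ep\to0}\ep^{1-n}\int_\Gamma\lambda_\ep(B_{L\ep}(x))\,d\sigma(x)\le\omega_{n-1}L^{n-1}\liminf_{\ep\to0}\lambda_\ep(\Omega).
$$
Such sets $\Gamma$ exhaust $\sigma$, and $\gamma_L/(\omega_{n-1}L^{n-1})\to c$ as $L\to\infty$. Hence $\liminf\lambda_\ep(\Omega)\ge c\Per(\Omega)$. Subtracting this from \eqref{total}, we get
$$
\frac1\ep\int_{\{0<v<\ep,\ |\nabla v|>2c\}}|\nabla v|^2\to0 .
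$$
The coarea formula and Sard's theorem conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_smirnov}]
If $\Omega$ is a ball, then $\nabla v$ is bounded and \eqref{smirnov} holds with $u=1$. Conversely, assume \eqref{smirnov} and let $W=\psi(\sqrt P)$. Since $W\le\psi(|\nabla v|)+C$, for each $\delta>0$ there is $C_\delta>0$ with $W-\delta u\le C_\delta$ in $\Omega$. There is also a constant $C_0>0$ such that $W\le C_0$ wherever $|\nabla v|\le2c$.

Fix $x\in\Omega$. For large $k$, let $D_k$ be the component of $\{v>t_k\}$ that contains $x$. It is a smooth domain. Let $G_k$ be its Green function and $\pi_k$ its harmonic measure, both with pole $x$. On a small fixed sphere about $x$, the functions $G_k$ are bounded by the Green function of a ball containing $\Omega$. As $v$ is superharmonic, $G_k\le C_x(v-t_k)$ in the part of $D_k$ outside this sphere, with $C_x$ independent of $k$. Hence $\pi_k\le C_x|\nabla v|\,\Hm$ on $\partial D_k$, and $\pi_k(Z_k)\to0$ by Lemma \ref{lem_flux}. By Lemma \ref{lem_P},
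$$
W(x)-\delta u(x)\le\int_{\partial D_k}(W-\delta u)\,d\pi_k\le C_0+C_\delta\,\pi_k(Z_k).
$$
Letting $k\to\infty$ and then $\delta\to0$, we obtain $W(x)\le C_0$. Therefore $v$ is Lipschitz. Since $\Omega$ is connected, Lemma \ref{lem_lip} and Theorem \ref{thm_rigid} show that it is a ball.
\end{proof}

\begin{remark}\label{rem_smirnov}
Let $\Omega\subset\R^2$ be a Smirnov domain, that is, a rectifiable Jordan domain whose Riemann map $\varphi$ has an outer derivative. The function $w=v+|z|^2/4$ is harmonic in $\Omega$, and $w\circ\varphi$ has absolutely continuous boundary values. By Kolmogorov's theorem, $(w_z\circ\varphi)\,\varphi'$ lies in the Hardy spaces $H^p$ for $p<1$. Thus $w_z\circ\varphi$ is in the Smirnov class, and $\log^+|\nabla v|\circ\varphi$ is bounded by the Poisson integral of an integrable function $k\ge0$. Choose $\beta\geq 1$ with $\beta(t)/t\to\infty$ as $t\to\infty$ and with $\beta(k)$ integrable. Then \eqref{smirnov} holds, with $u\circ\varphi$ equal to the Poisson integral of $\beta(k)$.
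\end{remark}

\begin{thebibliography}{99}

\bibitem{AAN} A. B. Aleksandrov, J. M. Anderson, A. Nicolau, \emph{Inner functions, Bloch spaces and symmetric measures}, Proc. London Math. Soc. 79 (1999), 318--352.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Br1} F. Brock, \emph{Continuous Steiner-symmetrization}, Math. Nachr. 172 (1995), 25--48.

\bibitem{Br2} F. Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 157--204.

\bibitem{Br3} F. Brock, \emph{Symmetry for a general class of overdetermined elliptic problems}, NoDEA Nonlinear Differential Equations Appl. 23 (2016); arXiv:1512.05126.

\bibitem{CWZ} D. Cao, J. Wei, W. Zhan, \emph{Symmetry in Serrin-type overdetermined problems}, arXiv:2506.02423.

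\bibitem{CV} G. Ciraolo, L. Vezzoni, \emph{On Serrin's overdetermined problem in space forms}, Manuscripta Math. 159 (2019), 445--452.

\bibitem{DR} J. Domingo-Pasarin, X. Ros-Oton, \emph{Regularity of Lipschitz free boundaries for weak solutions of Alt--Caffarelli type problems}, arXiv:2601.20493.

\bibitem{DZ} H. Dong, Y. R.-Y. Zhang, \emph{Serrin's overdetermined theorem within Lipschitz domains}, arXiv:2509.05155.

\bibitem{DSS} P. L. Duren, H. S. Shapiro, A. L. Shields, \emph{Singular measures and domains not of Smirnov type}, Duke Math. J. 33 (1966), 247--254.

\bibitem{FZ} A. Figalli, Y. R.-Y. Zhang, \emph{Serrin's overdetermined problem in rough domains}, arXiv:2407.02293.

\bibitem{FZ2} A. Figalli, Y. R.-Y. Zhang, \emph{An anisotropic Serrin's problem in general domains}, arXiv:2603.06119.

\bibitem{KL} M. Keldysh, M. Lavrentiev, \emph{Sur la repr\'esentation conforme des domaines limit\'es par des courbes rectifiables}, Ann. Sci. \'Ecole Norm. Sup. 54 (1937), 1--38.

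\bibitem{KP} S. Kumaresan, J. Prajapat, \emph{Serrin's result for hyperbolic space and sphere}, Duke Math. J. 91 (1998), 17--28.

\bibitem{LV} J. L. Lewis, A. Vogel, \emph{On pseudospheres}, Rev. Mat. Iberoamericana 7 (1991), 25--54.

\bibitem{Mo} R. Molzon, \emph{Symmetry and overdetermined boundary value problems}, Forum Math. 3 (1991), 143--156.

\bibitem{Na} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

\bibitem{QX} G. Qiu, C. Xia, \emph{Overdetermined boundary value problems in $\mathbb S^n$}, J. Math. Study 50 (2017), 165--173.

\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem{SW} E. M. Stein, G. Weiss, \emph{On the theory of harmonic functions of several variables, I}, Acta Math. 103 (1960), 25--62.

\bibitem{We} H. F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. 43 (1971), 319--320.

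\bibitem{Zh} Y. R.-Y. Zhang, \emph{Serrin's overdetermined theorem and weak Bernoulli laws without Alt--Caffarelli regularity}, arXiv:2605.02034.

\end{thebibliography}

\end{document}
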